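\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}
\newcommand\rd{\mathrm{d}}
\newcommand\ddt{\frac{\rd}{\rd t}}
\newcommand\NN{\mathbb{N}}
\newcommand\KK{\mathcal{K}}
\newcommand\uo{\mathring{u}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Rates of Convergence to Equilibrium for Discrete \\[0.3ex]
Coagulation--Fragmentation Systems with Detailed Balance}
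\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how fast solutions of the discrete coagulation--fragmentation equations with detailed balance approach equilibrium when the mass is subcritical. The coagulation coefficients are of order at most $\max\{i,j\}^\alpha$, $0\le\alpha<1$, a class that contains the Brownian and free-molecular kernels. To our knowledge, only logarithmic rates were available for this class. By working in weighted $\ell^1$ spaces that are fitted to the coefficients and to the initial distribution, we prove that moments are bounded uniformly in time, and that the convergence is exponentially fast whenever the initial distribution is summable against $\exp(\eps i^{1-\alpha})$ for some $\eps>0$. Heavier tails give correspondingly slower rates; a finite moment of order $p>1$ gives the rate $t^{-(p-1)/(1-\alpha)}$. The initial distribution need not be small or close to equilibrium. When fragmentation is weak, our tail conditions are shown to be necessary as well as sufficient.
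\end{abstract}

\section{Introduction}

A vapour, a colloidal suspension or a solution of reversibly bonding polymers relaxes to thermodynamic equilibrium through the merging and break-up of clusters. If $u_i(t)$ denotes the concentration at time $t$ of clusters made up of $i$ monomers, then the standard mean-field description of this process is
\begin{equation}\label{CF}
\begin{split}
  u_i' &= \frac12\sum_{j=1}^{i-1}\bigl(a_{j,i-j}u_ju_{i-j}-b_{j,i-j}u_i\bigr)
  -\sum_{j=1}^\infty\bigl(a_{i,j}u_iu_j-b_{i,j}u_{i+j}\bigr), \qquad t>0;\\
  u_i(0) &= \uo_i\ge0, \qquad i=1,2,\ldots.
\end{split}
\end{equation}
Here $a_{i,j}$ and $b_{i,j}$ are the rate coefficients of the reaction $(i)+(j)\to(i+j)$ and of its reverse. When they vanish for $\min\{i,j\}\ge2$, one obtains the Becker--D\"oring equations. The following conditions are in force in the whole paper.

\begin{assumption}\label{A1}
There are constants $\alpha\in[0,1)$, $K\ge1$ and $z_s\in(0,\infty)$ with the following properties.
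\begin{enumerate}
\item For all $i,j\in\NN$, we have $0\le a_{i,j}=a_{j,i}\le K\max\{i,j\}^\alpha$ and $a_{i,1}\ge K^{-1}i^\alpha$.
\item For each fixed $j$, we have $a_{i+1,j}-a_{i,j}=o(i^\alpha)$ as $i\to\infty$.
\item There are $Q_i>0$, with $Q_1=1$ and $Q_i/Q_{i+1}\to z_s$, such that
\[
  a_{i,j}Q_iQ_j=b_{i,j}Q_{i+j}\qquad\text{for all}\ i,j\in\NN.
\]
\end{enumerate}
\end{assumption}

Condition (iii), detailed balance, implies that $(Q_iz^i)_{i=1}^\infty$ is an equilibrium for $0<z<z_s$. The supremum, $\rho_s\in(0,\infty]$, of the masses of these equilibria is the critical mass. We always suppose that the initial mass is subcritical, i.e.
\begin{equation}\label{subcrit}
  0<\rho\coloneqq\sum_{i=1}^\infty i\uo_i<\rho_s,
\end{equation}
and we write $q=(q_i)_{i=1}^\infty=(Q_iz^i)_{i=1}^\infty$ for the unique equilibrium of this form with mass $\rho$. Distances are measured in the norms $\|f\|_{[p]}\coloneqq\sum_i i^p|f_i|$. Our concern is the rate at which $\|u(t)-q\|_{[1]}$ tends to zero.

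For the Becker--D\"oring equations, convergence goes back to Ball, Carr and Penrose \cite{BCP86}, and much is known about its speed. For exponentially decaying data, Jabin and Niethammer \cite{JN03} obtained the rate $\exp(-ct^{1/3})$, and Ca\~nizo and Lods \cite{CL13} improved this to an exponential rate. Algebraic rates for data with polynomial moments were proved by Murray and Pego \cite{MP16} and by Ca\~nizo, Einav and Lods \cite{CEL17}.

Far less is known when all reactions are allowed. Convergence was proved for strong fragmentation by Carr \cite{Carr92}, for generalised Becker--D\"oring systems by Carr and da Costa \cite{CdC94}, and for coefficients of the size considered here, under a moment condition on $\uo$, by Ca\~nizo \cite{Can07}. Exponential rates have been found in special situations: for the continuous model with constant coefficients \cite{AB79}, for perturbations of that model \cite{BT26}, and for small mass combined with strong fragmentation \cite{FM04}. For general coefficients and arbitrary subcritical mass, the best bounds of which we are aware are those in \cite{Can07} and \cite{CEL17}, and these decay only like a negative power of $\log t$. The obstacle is that the available moment estimates grow with time. Uniform estimates for the Becker--D\"oring equations \cite{CEL19} come from a maximum principle that uses the nearest-neighbour structure of that system. It has therefore remained open whether solutions of \eqref{CF} have uniformly bounded moments, and whether they converge at an exponential, or even an algebraic, rate.

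We answer these questions under Assumption~\ref{A1}. Let
\begin{equation}\label{tail}
  \tau(r)\coloneqq\sum_{i\ge r}i\uo_i,\qquad r>0,
\end{equation}
and let $\psi$ be any concave, non-decreasing function with $\psi(0)=0$. Consider the statements
\begin{align}
  \tau(r)&\le Ce^{-\psi(\eps r^{1-\alpha})}
  &&\text{for some}\ C,\eps>0\ \text{and all}\ r>0,\label{cond-a}\\
  \|u(t)-q\|_{[1]}&\le Ce^{-\psi(\eps t)}
  &&\text{for some}\ C,\eps>0\ \text{and all}\ t\ge0.\label{cond-b}
\end{align}
Theorem~\ref{thm:rate} shows that \eqref{cond-a} implies \eqref{cond-b}. Theorem~\ref{thm:lower} shows that the converse holds when fragmentation is weak, as it is for the usual coefficients of nucleation theory. In that regime, convergence is exponentially fast \emph{if and only if} $\sum_i\exp(\eps i^{1-\alpha})\uo_i<\infty$ for some $\eps>0$. For $\alpha>0$ this is a weaker requirement than the exponential moment used in \cite{CL13} for the Becker--D\"oring equations. Uniform moment bounds are given in Theorem~\ref{thm:moments}, and Theorem~\ref{thm:uniform} provides an exponential rate that depends only on the coefficients and on $\rho$. Assumption~\ref{A1}\,(ii) is not needed in \cite{Can07}; on the other hand, our upper bounds need no restriction on the total fragmentation rate.

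The idea on which we build is taken from the work of Kerr, Lamb and Langer \cite{KLL20} on pure fragmentation. Instead of fixing a moment space in advance, they choose a weight $w$, with $w_i/i$ growing geometrically for example, so that each fragmentation event removes a definite fraction of the weight. This gives analyticity and explicit exponential decay in $\ell^1_w$; see \cite[Sections~5 and~6]{KLL20}. For \eqref{CF}, coagulation puts weight back, and no weight can decrease at all sizes. However, we show that subcriticality makes the loss exceed the gain at all \emph{large} sizes, simultaneously for every weight for which $w_i/i$ is log-concave and increases sufficiently slowly. We then split the solution into two non-negative populations. The first is controlled in a fixed exponential weight. The second is controlled in a time-dependent weight that is fitted to $\uo$.

Several other ingredients are borrowed. The use of a Hardy inequality for the spectral gap, and the plan of transferring this gap to a weighted $\ell^1$ space, come from \cite{CL13}; see also \cite{GMM17}. Estimating $\ell^1$ distances with sign functions is as in \cite{BC90}. Lemma~\ref{lem:return} is a version of the entropy argument of \cite{Can07}. That slow decay is caused by the time that large clusters take to shrink was shown for the linearised Becker--D\"oring equations in \cite{MP17}.

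Section~\ref{sec:prelim} introduces the truncated systems and the weights, and Section~\ref{sec:weights} contains the basic comparison of loss and gain. This is applied to the linearised system in Section~\ref{sec:linear} and to the two populations in Section~\ref{sec:local}. The rates of convergence are derived in Section~\ref{sec:asymp}, and their optimality is established in Section~\ref{sec:optimal}.

\section{Preliminaries}\label{sec:prelim}

For sequences $\varphi$, $f$ and a positive weight $w$, we write
\[
  \langle\varphi,f\rangle\coloneqq\sum_i\varphi_if_i,\qquad
  \|f\|_w\coloneqq\sum_iw_i|f_i|,\qquad
  \Delta\varphi_{i,j}\coloneqq\varphi_{i+j}-\varphi_i-\varphi_j.
\]
Vectors in $\mathbb{R}^M$ are extended by zero when they appear as concentrations. For $M\in\NN$, let $u^M$ be the solution of the system obtained from \eqref{CF} by keeping only the reactions with $i+j\le M$, with $u^M_i(0)=\uo_i$ for $i\le M$. Equivalently,
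\begin{equation}\label{weak}
  \ddt\langle\varphi,u^M\rangle
  =\frac12\sum_{i+j\le M}\bigl(a_{i,j}u^M_iu^M_j-b_{i,j}u^M_{i+j}\bigr)\Delta\varphi_{i,j}
  \qquad\text{for all}\ \varphi\in\mathbb{R}^M.
\end{equation}
This solution is global and non-negative, and its mass is constant and at most $\rho$. Ball and Carr \cite[Section~2]{BC90} proved that, if $a_{i,j}\le K(i+j)$ and $\uo$ has finite mass, then a subsequence of $(u^M)$ converges componentwise, for every $t\ge0$, to a solution of \eqref{CF}. By a \emph{solution} we always mean such a limit, and $M$ runs through the corresponding subsequence. Uniqueness is not needed.

The letter $C$ denotes constants that never depend on $M$ or $t$. Up to the end of Section~\ref{sec:local} they depend only on the coefficients and on $\rho$.

The ratios $Q_i/Q_{i+1}$ are bounded above and away from zero, and $q_{i+1}/q_i\to z/z_s<1$. Hence there are $\vartheta\in(0,1)$ and constants $B_j$ such that
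\begin{equation}\label{basic}
\begin{gathered}
  b_{i,1}\ge C^{-1}i^\alpha,\qquad b_{j,i-j}\le B_ji^\alpha\quad(i>j),\\
  |\log q_i|\le Ci,\qquad q_i\le C\vartheta^{i-k}q_k\quad(i\ge k).
\end{gathered}
\end{equation}

Let $\nu\ge0$. We call a positive sequence $g=(g_i)_{i=0}^\infty$ \emph{$\nu$-regular} if the numbers $\theta_i\coloneqq\log(g_i/g_{i-1})$ satisfy $\nu\ge\theta_1\ge\theta_2\ge\cdots\ge0$. With such a sequence we associate
\begin{equation}\label{wd}
  w_i\coloneqq ig_i,\qquad d_i\coloneqq(1+i\theta_i)g_i,\qquad i\in\NN.
\end{equation}
The next lemma shows that $d$ acts as a derivative of $w$.

\begin{lemma}\label{lem:regular}
If $g$ is $\nu$-regular, then $\Delta w_{i,j}\ge0$ and
\begin{alignat}{2}
  w_{i+j}-w_i&\le jd_i\frac{g_{i+j}}{g_i}\le je^{\nu j}d_i,&\qquad&i,j\in\NN,\label{up}\\
  w_i-w_{i-j}&\ge je^{-\nu j}d_i,&&1\le j<i.\label{down}
\end{alignat}
\end{lemma}

\begin{proof}
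The first claim holds because $g$ is non-decreasing. Since
$g_{i+j}-g_i\le g_{i+j}\log(g_{i+j}/g_i)\le j\theta_ig_{i+j}$, we have
\[
  w_{i+j}-w_i=jg_{i+j}+i(g_{i+j}-g_i)\le j(1+i\theta_i)g_{i+j},
\]
which gives \eqref{up}. From $g_{i-j}\le e^{-j\theta_i}g_i$ and $1-e^{-y}\ge ye^{-y}$ we obtain
\[
  w_i-w_{i-j}\ge g_i\bigl(je^{-j\theta_i}+i(1-e^{-j\theta_i})\bigr)\ge je^{-j\theta_i}d_i,
\]
and \eqref{down} follows.
\end{proof}

Set $x_i\coloneqq i^{1-\alpha}$ for $i\ge0$, and let $\KK$ be the set of concave, non-decreasing functions $\chi:[0,\infty)\to[0,\infty)$ with $\chi(0)=0$. Note that $\chi(2x)\le2\chi(x)$ for $\chi\in\KK$.

\begin{lemma}\label{lem:concave}
Let $\chi\in\KK$ have Lipschitz constant at most $\ell$, let $s\ge0$ and set $g_i=e^{\chi(x_i+s)}$.
\begin{enumerate}
\item The sequence $g$ is $\ell$-regular, and $g_{i+j}\le g_ie^{\chi(2x_j)/2}$ for $1\le j\le i$.
\item With $w$ as in \eqref{wd},
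\begin{equation}\label{layer}
  \ddt\|u^M\|_w\le2K\ell\sum_{j\le i}ij\,g_{i+j}u^M_iu^M_j.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $i\mapsto\chi(x_i+s)$ is concave and non-decreasing, and $x_1-x_0=1$; so $g$ is $\ell$-regular. For $j\le i$ we have $x_{i+j}\le x_i+x_j$ and $x_i+s\ge x_j$. By concavity,
\[
  \chi(x_{i+j}+s)-\chi(x_i+s)\le\chi(2x_j)-\chi(x_j)\le\tfrac12\chi(2x_j).
\]

(ii) As $x_{i+j}-x_i\le ji^{-\alpha}$ and $x_{i+j}-x_j\le i^{1-\alpha}$, we have
\[
  \Delta w_{i,j}=i(g_{i+j}-g_i)+j(g_{i+j}-g_j)\le2\ell\,i^{1-\alpha}j\,g_{i+j}.
\]
Now take $\varphi=w$ in \eqref{weak}, discard the fragmentation terms, which are non-positive, and use symmetry and the bound $a_{i,j}\le Ki^\alpha$ for $j\le i$.
\end{proof}

\begin{corollary}\label{cor:tight}
There is a function $\omega$, with $\omega(X)\to0$ as $X\to\infty$, such that
\begin{equation}\label{tight}
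  \sum_{i:\,x_i\ge X}iu^M_i(t)\le\omega(X)+\frac{6K\rho^2t}{X}
  \qquad\text{for all}\ X>0,\ t\ge0,\ M\in\NN.
\end{equation}
Consequently, $\|u^M(t)-u(t)\|_{[1]}\to0$ for every $t$, and $u(t)$ has mass $\rho$ and satisfies \eqref{tight}.
\end{corollary}

\begin{proof}
Take $\chi(x)=\min\{x/X,1\}$ and $s=0$. The right-hand side of \eqref{layer} is then at most $6K\rho^2/X$. Since the mass of $u^M$ is constant, the same bound holds for the derivative of $\sum_ii(g_i-1)u^M_i$. Moreover, $g_i-1\ge1$ when $x_i\ge X$. This proves \eqref{tight} with $\omega(X)=\sum_ii(g_i-1)\uo_i$, which tends to zero by dominated convergence. The remaining claims follow from \eqref{tight} and componentwise convergence.
\end{proof}

\section{Weights for which fragmentation dominates}\label{sec:weights}

Since $z<z_s$, we can fix $\mu>0$ such that
\begin{equation}\label{mu}
  ze^{4\mu}<z_s.
\end{equation}
Then $\sum_ii^nq_ie^{4\mu i}<\infty$ for every $n$. In view of Lemma~\ref{lem:regular}, the following inequality says that, in any $2\mu$-regular weight, a large cluster surrounded by the equilibrium loses more by emitting small clusters than it gains by coagulation. It takes the place of the condition on the weight in \cite[Assumption~5.1]{KLL20}.

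\begin{lemma}\label{lem:drift}
There exist $\delta>0$ and integers $J\ge1$ and $N\ge2J$ such that
\begin{equation}\label{drift}
  \sum_{j=1}^\infty je^{2\mu j}a_{i,j}q_j-\sum_{j=1}^Jje^{-2\mu j}b_{j,i-j}\le-\delta i^\alpha
  \qquad\text{for all}\ i>N.
\end{equation}
\end{lemma}

\begin{proof}
Define $\delta>0$ by $3K\delta=z_se^{-2\mu}-ze^{2\mu}$, and choose $J$ so that
$K\sum_{j>J}j^{1+\alpha}e^{2\mu j}q_j\le\delta$. As $a_{i,j}\le Ki^\alpha j^\alpha$, the terms with $j>J$ in \eqref{drift} contribute at most $\delta i^\alpha$. For fixed $j$, Assumption~\ref{A1} gives
\[
  b_{j,i-j}=a_{i-j,j}Q_j\frac{Q_{i-j}}{Q_i}=a_{i,j}Q_jz_s^j+o(i^\alpha),\qquad i\to\infty.
\]
The terms with $j\le J$ therefore add up to
\[
  -\sum_{j=1}^Jja_{i,j}Q_j\Bigl((z_se^{-2\mu})^j-(ze^{2\mu})^j\Bigr)+o(i^\alpha)\le-3\delta i^\alpha+o(i^\alpha),
\]
where we have kept only $j=1$ and used $a_{i,1}\ge K^{-1}i^\alpha$. Hence \eqref{drift} holds for large $i$.
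\end{proof}

The numbers $\mu$, $\delta$, $J$ and $N$ are fixed from now on. For a weight $w$, set
\[
  \Lambda_i(w)\coloneqq\sum_{j=1}^\infty a_{i,j}q_j(w_{i+j}-w_i+w_j)
  -\frac12\sum_{j=1}^{i-1}b_{j,i-j}\Delta w_{j,i-j}.
\]

\begin{corollary}\label{cor:exp}
Let $\nu\in\{\mu,2\mu\}$ and $g_i=e^{\nu i}$, so that $w_i=ie^{\nu i}$ and $d_i=(1+\nu i)e^{\nu i}\ge\mu w_i$. Then
\begin{equation}\label{Lambda}
  \Lambda_i(w)\le i^\alpha(C-\delta d_i)\qquad\text{for all}\ i\in\NN.
\end{equation}
\end{corollary}

\begin{proof}
Let $i>N$. All terms in the second sum of $\Lambda_i(w)$ are non-negative, and we keep the $2J$ distinct terms with $j\le J$ or $i-j\le J$. By Lemmas~\ref{lem:regular} and \ref{lem:drift},
\[
  \Lambda_i(w)\le-\delta i^\alpha d_i+\sum_{j=1}^\infty a_{i,j}q_jw_j+\sum_{j=1}^Jb_{j,i-j}w_j.
\]
The last two sums are at most $Ci^\alpha$ by \eqref{basic} and \eqref{mu}. Enlarging $C$ takes care of $i\le N$.
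\end{proof}

\section{The linearised system}\label{sec:linear}

The restriction of $q$ to $\{1,\ldots,M\}$ is an equilibrium of \eqref{weak}. The linearisation about it reads $\ddt\langle\varphi,h\rangle=\langle L\varphi,h\rangle$, where $L=L_M$ is the matrix given by
\[
  (L\varphi)_i=\sum_{j=1}^{M-i}a_{i,j}q_j\Delta\varphi_{i,j}
  -\frac12\sum_{j=1}^{i-1}b_{j,i-j}\Delta\varphi_{j,i-j},\qquad i\le M.
\]
Equip $\mathbb{R}^M$ with the inner product $(\varphi,\tilde\varphi)_q=\sum_iq_i\varphi_i\tilde\varphi_i$ and the corresponding norm $|\cdot|_q$, and let $\iota=(1,2,\ldots,M)$. By detailed balance,
\begin{equation}\label{form}
  (L\varphi,\tilde\varphi)_q=-\frac12\sum_{i+j\le M}a_{i,j}q_iq_j\,\Delta\varphi_{i,j}\,\Delta\tilde\varphi_{i,j}.
\end{equation}
Thus $L$ is symmetric and $L\iota=0$.

\begin{lemma}\label{lem:gap}
There exists $\lambda_0>0$, independent of $M$, such that $|e^{tL}\varphi|_q\le e^{-\lambda_0t}|\varphi|_q$ whenever $(\varphi,\iota)_q=0$ and $t\ge0$.
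\end{lemma}

\begin{proof}
Let $\xi=\varphi-\varphi_1\iota$. Then $\xi_i=\sum_{k<i}\Delta\varphi_{k,1}$ and, by orthogonality, $|\varphi|_q\le|\xi|_q$. From \eqref{basic} we have $\sum_{k<i}q_k^{-1/2}\le Cq_i^{-1/2}$ and $\sum_{i>k}q_i^{1/2}\le Cq_k^{1/2}$. The Cauchy--Schwarz inequality now yields
\[
  |\xi|_q^2\le C\sum_{i\le M}q_i^{1/2}\sum_{k<i}q_k^{1/2}(\Delta\varphi_{k,1})^2
  \le C\sum_{k<M}q_k(\Delta\varphi_{k,1})^2\le-C(L\varphi,\varphi)_q,
\]
where the last step uses \eqref{form} and $a_{k,1}\ge K^{-1}$. Since the orthogonal complement of $\iota$ is invariant under $L$, the result follows.
\end{proof}

This estimate is very weak at large sizes. Corollary~\ref{cor:exp} allows us to improve it there. We write $e_k$ for the $k$th unit vector and set $\lambda\coloneqq\min\{\lambda_0,\delta\mu/4\}$.

\begin{proposition}\label{prop:dual}
For each $k\in\NN$ there is a constant $C_k$ with the following property. If $M\ge k$ and $c_k\coloneqq kq_k/|\iota|_q^2\in[0,1]$, then $\varphi(t)\coloneqq e^{tL}(e_k-c_k\iota)$ satisfies
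\begin{equation}\label{dual}
  |\varphi_i(t)|\le C_ke^{-\lambda t}\,ie^{\mu i}\qquad\text{for all}\ i\le M,\ t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $w_i=ie^{\mu i}$. By \eqref{Lambda}, there is $N_1$ such that $\Lambda_i(w)\le-\frac12\delta\mu w_i\le-2\lambda w_i$ for $i>N_1$. The vector $\varphi(0)$ is the orthogonal projection of $e_k$ onto the complement of $\iota$, and so Lemma~\ref{lem:gap} gives $|\varphi_i(t)|\le(q_k/q_i)^{1/2}e^{-\lambda t}$. Also, $|\varphi_i(0)|\le i$. We can thus choose $C_k$, independently of $M$, so that \eqref{dual} holds strictly for $t=0$, and for all $t$ when $i\le N_1$.

Suppose that equality occurs for the first time at $t>0$, at an index $i>N_1$. Write $A=C_ke^{-\lambda t}$. Changing the sign of $\varphi$ if necessary, we have $\varphi_i(t)=Aw_i$ and $\varphi_i'(t)\ge-\lambda Aw_i$. Since $|\varphi_n(t)|\le Aw_n$ for all $n\le M$,
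\[
  \Delta\varphi_{i,j}\le A(w_{i+j}-w_i+w_j)\qquad\text{and}\qquad
  \Delta\varphi_{j,i-j}\ge A\Delta w_{j,i-j}.
\]
Hence $\varphi_i'(t)=(L\varphi(t))_i\le A\Lambda_i(w)\le-2\lambda Aw_i$, which is a contradiction.
\end{proof}

\section{Solutions close to equilibrium}\label{sec:local}

A solution that is close to $q$ in the norm $\|\cdot\|_{[1]}$ need not have any exponential moment. To deal with this, we mark some of the large clusters at a time $t_0$. A cluster formed by coagulation is marked if at least one of its parents is marked. A fragment is marked if its parent is marked and its size exceeds $N$.

More precisely, let $M>N$, and suppose that $u^M(t_0)=f(t_0)+v(t_0)$, where $f(t_0),v(t_0)\ge0$ and $v_i(t_0)=0$ for $i\le N$. For $t\ge t_0$ we set $v_i=0$ for $i\le N$, and let the remaining components of $v$ and $f$ solve the following system. For all $\varphi\in\mathbb{R}^M$ with $\varphi_1=\cdots=\varphi_N=0$,
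\begin{equation}\label{v}
  \ddt\langle\varphi,v\rangle=\sum_{i+j\le M}a_{i,j}v_if_j(\varphi_{i+j}-\varphi_i)
  +\frac12\sum_{i+j\le M}(a_{i,j}v_iv_j-b_{i,j}v_{i+j})\Delta\varphi_{i,j},
\end{equation}
and, for all $\varphi\in\mathbb{R}^M$,
\begin{equation}\label{f}
  \ddt\langle\varphi,f\rangle=\frac12\sum_{i+j\le M}(a_{i,j}f_if_j-b_{i,j}f_{i+j})\Delta\varphi_{i,j}
  -\sum_{j\le M}\varphi_j\kappa_jf_j+\sum_{j\le N}\varphi_j\beta_j,
\end{equation}
where $\kappa_j\coloneqq\sum_{i\le M-j}a_{i,j}v_i$ and $\beta_j\coloneqq\sum_{i\le M-j}b_{i,j}v_{i+j}$.

This is a polynomial system of ordinary differential equations. Every negative term in the equation for a component contains that component as a factor, and so $f$ and $v$ stay non-negative. Adding the two equations shows that $f+v$ satisfies \eqref{weak}. Hence the solution is global and $f+v=u^M$.

We use the notation
\[
  W_i\coloneqq ie^{2\mu i},\qquad h\coloneqq(f_i-q_i)_{i\le M},\qquad
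  m\coloneqq\|v\|_{[1]},\qquad\zeta_M\coloneqq\sum_{i\le M}i(\uo_i-q_i).
\]
Then $\zeta_M\to0$ as $M\to\infty$. By conservation of mass and \eqref{basic},
\begin{equation}\label{forcing}
  \langle\iota,h\rangle=\zeta_M-m,\qquad
  0\le\kappa_j\le Kj^\alpha m,\qquad
  0\le\beta_j\le Cm\quad(j\le N).
\end{equation}
Finally, let
\[
  c_\mu\coloneqq\max\Bigl\{2,\sup_jj^\alpha e^{-\mu j}\Bigr\},\qquad
  \eta_0\coloneqq\min\Bigl\{1,\frac{\delta}{4Kc_\mu}\Bigr\},\qquad
  \sigma\coloneqq\frac{(1-\alpha)\delta}{4}.
\]
We start with the marked clusters.

\begin{lemma}\label{lem:marked}
Suppose that $\|h\|_W\le\eta_0$ on an interval $[t_1,t_2]$, where $t_1\ge t_0$. Let $\gamma$ be $\mu$-regular, with $\gamma_0=1$ and $\sum_jj\gamma_jv_j(t_1)<\eta_0$.
\begin{enumerate}
\item The function $\sum_jj\gamma_jv_j$ is non-increasing on $[t_1,t_2]$.
\item If $\chi\in\KK$ has Lipschitz constant at most $\mu$, and $e^{\chi(2x_j)/2}\le\gamma_j$ for all $j$, then
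\begin{equation}\label{mdecay}
  m(t)\le e^{-\chi(\sigma(t-t_1))}\sum_iie^{\chi(x_i)}v_i(t_1),\qquad t\in[t_1,t_2].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be any $\mu$-regular sequence such that $g_{i+j}\le g_i\gamma_j$ for $j\le i$. We apply \eqref{v} with $\varphi_i=w_i$ for $i>N$, and bound the coefficient of $v_i$, $i>N$, in each of the three terms.

By \eqref{up} and $f_j\le q_j+|h_j|$, coagulation with unmarked clusters contributes at most
\[
  d_i\sum_{j=1}^\infty je^{2\mu j}a_{i,j}q_j+Kc_\mu\|h\|_W\,i^\alpha d_i.
\]
For fragmentation, $\Delta\varphi_{j,i-j}\ge\Delta w_{j,i-j}\ge0$ for all $j<i$. If $j\le J$, then $\varphi_j=0$, and so $\Delta\varphi_{j,i-j}\ge w_i-w_{i-j}$. By \eqref{down}, the contribution is at most
\[
  -d_i\sum_{j=1}^Jje^{-2\mu j}b_{j,i-j}.
\]
For coagulation of two marked clusters, we use symmetry to restrict the sum to $j\le i$. There $\Delta w_{i,j}\le w_{i+j}-w_i\le j\gamma_jd_i$, and the contribution is at most $Ki^\alpha d_i\sum_jj\gamma_jv_j$.

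It follows from \eqref{drift} and the choice of $\eta_0$ that
\begin{equation}\label{vdiss}
  \langle w,v'\rangle\le-\frac\delta2\sum_ii^\alpha d_iv_i
  \qquad\text{as long as}\ \sum_jj\gamma_jv_j\le\eta_0.
\end{equation}

(i) Since $\log\gamma$ is concave and $\gamma_0=1$, we have $\gamma_{i+j}\le\gamma_i\gamma_j$. We may therefore take $g=\gamma$. By \eqref{vdiss} and continuity, $\sum_jj\gamma_jv_j$ never reaches $\eta_0$ and is non-increasing.

(ii) Let $g_i(t)=\exp\chi(x_i+\sigma(t-t_1))$. By Lemma~\ref{lem:concave}\,(i) and part (i), inequality \eqref{vdiss} holds for $g(t)$ at each time $t$. Since $\chi$ is concave and $x_i-x_{i-1}\ge(1-\alpha)i^{-\alpha}$, we have, for almost all $t$,
\[
  \partial_tw_i\le\frac{\sigma\theta_i}{x_i-x_{i-1}}\,ig_i
  \le\frac{\sigma}{1-\alpha}\,i^\alpha d_i=\frac\delta4\,i^\alpha d_i.
\]
Hence the locally Lipschitz function $\langle w(t),v(t)\rangle$ is non-increasing. As $g_i(t)\ge e^{\chi(\sigma(t-t_1))}$, this proves \eqref{mdecay}.
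\end{proof}

The unmarked clusters relax exponentially fast, up to an error governed by $m$.

\begin{lemma}\label{lem:unmarked}
There exist $\eta\in(0,\eta_0]$ and $C_*\ge1$ such that, if $\|h\|_W\le\eta$ on $[t_0,t_2]$, then, on this interval,
\begin{equation}\label{hdecay}
  \|h(t)\|_W\le C_*\biggl(e^{-\lambda(t-t_0)/4}\|h(t_0)\|_W
  +\int_{t_0}^te^{-\lambda(t-s)/4}m(s)\,\rd s+|\zeta_M|\biggr).
\end{equation}
\end{lemma}

\begin{proof}
Write $Y=\|h\|_W$ and suppose first only that $Y\le\eta_0$. Let $d_i=(1+2\mu i)e^{2\mu i}$.

\emph{Large sizes.} For almost all $t$, we have $Y'=\langle\varphi,f'\rangle$ with $\varphi_i=W_i\operatorname{sgn}h_i$. In \eqref{f} we subtract $a_{i,j}q_iq_j-b_{i,j}q_{i+j}=0$ from each bracket. We restrict the coagulation sum to $j\le i$ by symmetry, the diagonal keeping its factor $\frac12$, and write $f_if_j-q_iq_j=h_if_j+q_ih_j$. For $j\le i$,
\[
  h_i\Delta\varphi_{i,j}\le|h_i|(W_{i+j}-W_i+W_j),\qquad
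  |\Delta\varphi_{i,j}|\le3W_{2i},
\]
while $-h_i\Delta\varphi_{j,i-j}\le-|h_i|\Delta W_{j,i-j}$ for $j<i$. By \eqref{mu}, the terms containing $q_ih_j$ add up to at most $C\sum_j|h_j|$. Moreover, $-\varphi_j\kappa_jf_j\le W_j\kappa_jq_j$, so that the last two sums in \eqref{f} contribute at most $Cm$, by \eqref{forcing}. Using $f_j\le q_j+|h_j|$, we obtain
\[
  Y'\le\sum_i|h_i|\biggl(\Lambda_i(W)+\sum_{j\le i}a_{i,j}|h_j|(W_{i+j}-W_i+W_j)+C\biggr)+Cm.
\]
By \eqref{up}, the inner sum is at most $2Ki^\alpha d_iY\le\frac14\delta i^\alpha d_i$. Corollary~\ref{cor:exp} then bounds the bracket by $i^\alpha(C-\frac34\delta d_i)$, which is less than $-\lambda W_i$ for all large $i$. Hence there is $N_2$, independent of $M$, such that
\begin{equation}\label{Yineq}
  Y'\le-\lambda Y+C\sum_{k\le\min\{N_2,M\}}|h_k|+Cm.
\end{equation}

\emph{Small sizes.} Fix $k\le\min\{N_2,M\}$ and let $\varphi$ now be the function in Proposition~\ref{prop:dual}. For $t_0\le s\le t$, with $\varphi$ evaluated at $t-s$ and all other functions at $s$, equation \eqref{f} gives
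\[
  \frac{\rd}{\rd s}\langle\varphi,h\rangle
  =\frac12\sum_{i+j\le M}a_{i,j}h_ih_j\Delta\varphi_{i,j}
  -\sum_{j\le M}\varphi_j\kappa_jf_j+\sum_{j\le N}\varphi_j\beta_j.
\]
By \eqref{dual}, we have $a_{i,j}|\Delta\varphi_{i,j}|\le Ce^{-\lambda(t-s)}W_iW_j$ and $j^\alpha|\varphi_j|\le Ce^{-\lambda(t-s)}W_j$. Since $\|f\|_W\le C$, the right-hand side is bounded in modulus by $Ce^{-\lambda(t-s)}(Y^2+m)$. As $h_k=\langle\varphi(0),h\rangle+c_k(\zeta_M-m)$, integration yields
\[
  |h_k(t)|\le Ce^{-\lambda(t-t_0)}Y(t_0)+C\int_{t_0}^te^{-\lambda(t-s)}(Y^2+m)\,\rd s+m(t)+|\zeta_M|.
\]

\emph{Conclusion.} We insert this into \eqref{Yineq}, integrate, and use $(1+t)e^{-\lambda t}\le Ce^{-\lambda t/2}$. This gives a constant $C'\ge1$ such that $Y\le Z+C'|\zeta_M|$, where
\[
  Z(t)\coloneqq C'e^{-\lambda(t-t_0)/2}Y(t_0)+C'\int_{t_0}^te^{-\lambda(t-s)/2}(Y^2+m)\,\rd s.
\]
Let $\eta=\min\{\eta_0,\lambda/(4C')\}$. If $Y\le\eta$, then
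\[
  Z'=-\frac\lambda2Z+C'(Y^2+m)\le-\frac\lambda4Z+C'm+\frac\lambda4C'|\zeta_M|,
\]
and \eqref{hdecay} follows with $C_*=2C'$.
\end{proof}

Fix $\eta'>0$ such that $C_*(2+4/\lambda)\eta'<\eta$. In particular, $2\eta'<\eta_0$.

\begin{proposition}\label{prop:trap}
If $\|h(t_0)\|_W$, $m(t_0)$ and $|\zeta_M|$ are all at most $\eta'$, then $\|h(t)\|_W<\eta$ and \eqref{hdecay} hold for all $t\ge t_0$.
\end{proposition}

\begin{proof}
On any interval $[t_0,t_2]$ on which $\|h\|_W\le\eta$, Lemma~\ref{lem:marked}\,(i) with $\gamma\equiv1$ gives $m\le\eta'$. Then \eqref{hdecay} gives $\|h\|_W\le C_*(2+4/\lambda)\eta'<\eta$. The claim follows by continuity.
\end{proof}

\section{Asymptotic behaviour of solutions}\label{sec:asymp}

Let $u$ be a solution whose initial value satisfies \eqref{subcrit}. From here on, constants may also depend on $u$ and $\psi$. We first show that $u$ visits the region in which Proposition~\ref{prop:trap} applies.

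\begin{lemma}\label{lem:return}
There is a sequence $t_n\to\infty$ such that $u_i(t_n)\to q_i$ for every $i$.
\end{lemma}

\begin{proof}
For large $M$, we have $u^M(0)\ne0$. Since $a_{i,1},b_{i,1}>0$, all components of $u^M(t)$ are then positive for $t>0$. The entropy
\[
  H_M\coloneqq\sum_{i\le M}\Bigl(u^M_i\log\frac{u^M_i}{q_i}-u^M_i+q_i\Bigr)
\]
is non-negative, and $H_M(0)\le C$ because $\uo_i\le\rho$ and $|\log q_i|\le Ci$. Take $\varphi_i=\log(u^M_i/q_i)$ in \eqref{weak}. By detailed balance, every term on the right is non-positive. Keeping those with $j=1$ and using $(y-y')\log(y/y')\ge4(\sqrt y-\sqrt{y'})^2$, we get
\[
  H_M'\le-2\sum_{i<M}b_{i,1}r_i(u^M)^2,\qquad
  r_i(u)\coloneqq\sqrt{u_{i+1}}-\sqrt{u_1u_iQ_{i+1}/Q_i}.
\]
By \eqref{basic} and Fatou's lemma, $D(t)\coloneqq\sum_ii^\alpha r_i(u(t))^2$ is integrable on $(0,\infty)$. Hence $t_nD(t_n)\to0$ for some sequence $t_n\to\infty$, and we may suppose that $u_1(t_n)\to y$. By induction, $u_i(t_n)\to Q_iy^i$ for every $i$. Fatou's lemma gives $\sum_iiQ_iy^i\le\rho$, and so $y\le z$. It remains to prove that $\sum_iiQ_iy^i\ge\rho$.

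Since $y<z_s$, there is $\vartheta_1\in(0,1)$ such that $u_1(t_n)Q_{i+1}/Q_i\le\vartheta_1^2$ for all large $i$ and $n$. At time $t_n$ we then have
\[
  u_{i+1}\le\bigl(\vartheta_1\sqrt{u_i}+|r_i|\bigr)^2\le\vartheta_1u_i+\frac{r_i^2}{1-\vartheta_1}.
\]
Multiply by $i+1$ and sum over $I\le i<R$, where $I$ is so large that $\vartheta_1(1+1/I)\le(1+\vartheta_1)/2$. This yields
\[
  \sum_{I<i\le R}iu_i(t_n)\le C\bigl(Iu_I(t_n)+R^{1-\alpha}D(t_n)\bigr),
\]
with $C$ independent of $I$, $R$ and $n$. Let $A>0$ and let $R$ be the integer part of $(At_n)^{1/(1-\alpha)}$. Corollary~\ref{cor:tight} bounds the mass above $R$, and hence
\[
  \rho\le\sum_{i\le I}iu_i(t_n)+C\bigl(Iu_I(t_n)+At_nD(t_n)\bigr)+\omega(At_n)+\frac{6K\rho^2}{A}.
\]
Letting first $n\to\infty$ and then $I,A\to\infty$, we obtain the required inequality.
\end{proof}

We can now specify the splitting. Choose $R_0\ge N$ with $\sum_{i>R_0}W_iq_i\le\eta'/4$. By Lemma~\ref{lem:return}, there is $t_0$ such that
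\[
  \sum_{i\le R_0}W_i|u_i(t_0)-q_i|<\frac{\eta'}4.
\]
We consider only those $M>R_0$ for which $u^M$ satisfies the same inequality and $|\zeta_M|\le\eta'$; this excludes finitely many $M$. At time $t_0$, we mark exactly the clusters of size greater than $R_0$. Then $\|h(t_0)\|_W\le\eta'/2$ and $\|f(t_0)\|_{[1]}\ge\rho-\eta'/2$. Therefore, for any sequence $\gamma$ with $\gamma_i\ge1$,
\begin{equation}\label{start}
  \sum_ii\gamma_iv_i(t_0)\le\sum_ii\gamma_iu^M_i(t_0)-\rho+\frac{\eta'}2.
\end{equation}
In particular, $m(t_0)\le\eta'/2$, and Proposition~\ref{prop:trap} applies.

If $\psi\in\KK$, then $\min\{\psi(1)x,\psi(x)\}$ belongs to $\KK$, is Lipschitz continuous and differs from $\psi$ by a bounded function. In the proofs below we may thus assume that $\psi$ is Lipschitz continuous, with constant $\ell$.

\begin{theorem}\label{thm:moments}
Let Assumption~\ref{A1} and \eqref{subcrit} hold, and let $\psi\in\KK$. If
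$\sum_iie^{\psi(\eps_0x_i)}\uo_i<\infty$ for some $\eps_0>0$, then, for all sufficiently small $\eps>0$,
\[
  \sup_{t\ge0}\ \sum_iie^{\psi(\eps x_i)}u_i(t)<\infty.
\]
In particular, if $\|\uo\|_{[p]}<\infty$ for some $p>1$, then $\sup_{t\ge0}\|u(t)\|_{[p]}<\infty$.
\end{theorem}

\begin{proof}
Let $\eps\ell\le\mu$ and $\gamma_i=e^{\psi(\eps x_i)}$. Then $\gamma$ is $\mu$-regular, $\gamma_0=1$ and $\gamma_{i+j}\le\gamma_i\gamma_j$. By \eqref{layer}, the function $y=\sum_ii\gamma_iu^M_i$ satisfies $y'\le2K\eps\ell y^2$. Moreover, $y(0)\le\sum_ii\gamma_i\uo_i$, and this bound tends to $\rho$ as $\eps\to0$. Hence, for all sufficiently small $\eps$ and uniformly in $M$,
\begin{equation}\label{gamma}
  \sum_ii\gamma_iu^M_i(t)\le\rho+\frac{\eta'}2\quad(0\le t\le t_0),\qquad
  \sum_ii\gamma_iv_i(t_0)\le\eta',
\end{equation}
where the second inequality follows from the first and \eqref{start}. For $t\ge t_0$, Lemma~\ref{lem:marked}\,(i) and Proposition~\ref{prop:trap} give
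\[
  y(t)\le\|f(t)\|_W+\eta'\le\|q\|_W+\eta+\eta'.
\]
Now let $M\to\infty$ and use Fatou's lemma. For the last statement, take $\psi(x)=\frac{p-1}{1-\alpha}\log(1+x)$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:rate}
Let Assumption~\ref{A1} and \eqref{subcrit} hold, and let $\psi\in\KK$. Then \eqref{cond-a} implies \eqref{cond-b}.
\end{theorem}

\begin{proof}
Suppose that $\tau(r)\le C_0e^{-\psi(\eps_0r^{1-\alpha})}$, and let $\eps\le\eps_0$. For $y\ge0$, the initial mass carried by the sizes $i$ with $\psi(\eps x_i)>y$ is at most $C_0e^{-y}$. Consequently, for $\kappa>0$ and $A\in[0,\infty]$,
\begin{equation}\label{cake}
  \sum_ii\,e^{\kappa\min\{\psi(\eps x_i),A\}}\uo_i\le\rho+C_0\kappa\int_0^Ae^{(\kappa-1)y}\,\rd y.
\end{equation}
The choice $\kappa=3/4$, $A=\infty$ shows that the hypothesis of Theorem~\ref{thm:moments} holds for $\frac34\psi$. We can therefore fix $\eps\le\eps_0$ so small that $\eps\ell\le\mu$, that $\eps\sigma\ell\le\lambda/4$, and that \eqref{gamma} holds with
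\[
  \gamma_i=e^{\frac34\psi(\eps x_i)}.
\]

Let $t\ge t_0$, and set
\[
  A=\psi\Bigl(\frac{\eps\sigma(t-t_0)}2\Bigr),\qquad
  \chi(x)=\frac32\min\Bigl\{\psi\Bigl(\frac{\eps x}2\Bigr),A\Bigr\},\qquad
  w_i=ie^{\chi(x_i)}.
\]
Then $\chi\in\KK$ has Lipschitz constant at most $\mu$, and $e^{\chi(2x_j)/2}\le\gamma_j$. By Lemma~\ref{lem:concave} and \eqref{gamma}, the logarithmic derivative of $\|u^M\|_w$ on $[0,t_0]$ is at most $2K\mu(\rho+\eta')$. Together with \eqref{cake} for $\kappa=3/2$, this gives
\[
  \|v(t_0)\|_w\le\|u^M(t_0)\|_w\le C\|\uo\|_w\le Ce^{A/2},
\]
with $C$ independent of $A$. Since $\chi(\sigma(t-t_0))=3A/2$, Lemma~\ref{lem:marked}\,(ii) yields
\begin{equation}\label{mrate}
  m(t)\le Ce^{-A}=Ce^{-\psi(\eps_1(t-t_0))},\qquad\eps_1\coloneqq\frac{\eps\sigma}2,\quad t\ge t_0.
\end{equation}

The function $s\mapsto\psi(\eps_1s)$ has Lipschitz constant at most $\lambda/8$. Hence
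\[
  e^{-\lambda(t-s)/4}e^{-\psi(\eps_1(s-t_0))}\le e^{-\lambda(t-s)/8}e^{-\psi(\eps_1(t-t_0))},
  \qquad t_0\le s\le t,
\]
and \eqref{hdecay} and \eqref{mrate} imply that
\[
  \sum_{i\le M}i|u^M_i(t)-q_i|\le\|h(t)\|_W+m(t)\le Ce^{-\psi(\eps_1(t-t_0))}+C_*|\zeta_M|.
\]
Let $M\to\infty$. Since $\psi(\eps_1t)\le\psi(\eps_1(t-t_0))+\psi(\eps_1t_0)$, and since $\|u(t)-q\|_{[1]}\le2\rho$ for $t\le t_0$, we obtain \eqref{cond-b}.
\end{proof}

\begin{remark}
Every initial distribution of finite mass satisfies \eqref{cond-a} for some unbounded $\psi\in\KK$. Indeed, choose $0=y_0<y_1<\cdots$, with increasing gaps, such that $\tau(r)\le\rho e^{-n}$ whenever $r^{1-\alpha}\ge y_n$, and interpolate linearly between the values $\psi(y_n)=n$. Thus Theorem~\ref{thm:rate} gives a rate of convergence for every solution with subcritical mass.
\end{remark}

For $\psi(x)=x$, the exponent found above depends on the solution. When $\alpha>0$ and the initial distribution decays exponentially, this dependence can be removed.

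\begin{theorem}\label{thm:uniform}
Let Assumption~\ref{A1} hold with $\alpha>0$, let \eqref{subcrit} hold, and set $\lambda_*\coloneqq\min\{\lambda/8,\mu\sigma\}$, which depends only on the coefficients and on $\rho$. If $\sum_ie^{\nu i}\uo_i<\infty$ for some $\nu>0$, then
\[
  \|u(t)-q\|_{[1]}\le Ce^{-\lambda_*t},\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
Choose $\nu_0\in(0,\mu]$ with $E\coloneqq\sum_iie^{\nu_0i}\uo_i<\infty$, and let $\nu(t)=\nu_0e^{-3KEt}$ and $w_i(t)=ie^{\nu(t)i}$. Then $0\le\Delta w_{i,j}\le2\nu(t)w_iw_j$, and $a_{i,j}\le Ki$ for $j\le i$. Thus
\[
  \ddt\langle w,u^M\rangle\le K\nu(t)\bigl(2\langle w,u^M\rangle-3E\bigr)\sum_iiw_iu^M_i,
\]
which implies that $\langle w,u^M\rangle\le E$ for all $t$. Let $\kappa\in(0,1)$ and $\nu_1=\kappa\nu(t_0)$. By H\"older's inequality,
\[
  \sum_iie^{\nu_1i}u^M_i(t_0)\le\rho^{1-\kappa}E^\kappa,
\]
and we fix $\kappa$ so that the right-hand side is at most $\rho+\eta'/2$. From \eqref{start} and Lemma~\ref{lem:marked}\,(i) we obtain $\sum_iie^{\nu_1i}v_i(t)\le\eta'$ for all $t\ge t_0$.

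Since $\alpha>0$, we have $\mu x_i\le\nu_1i$ for all large $i$, and so
\[
  \sum_iie^{\mu x_i}v_i(t)\le Cm(t)+\eta'.
\]
By \eqref{mrate} with $\psi(x)=x$, the right-hand side is at most $2\eta'<\eta_0$ at some time $t_1$ that does not depend on $M$. Lemma~\ref{lem:marked}\,(ii), with $\gamma_i=e^{\mu x_i}$ and $\chi(x)=\mu x$, then gives $m(t)\le\eta_0e^{-\mu\sigma(t-t_1)}$ for $t\ge t_1$. We insert this into \eqref{hdecay} and let $M\to\infty$.
\end{proof}

\section{Optimality of the rates}\label{sec:optimal}

If large clusters can split quickly into pieces of comparable size, then a heavy tail may disappear faster than Theorem~\ref{thm:rate} predicts. The following weak fragmentation condition excludes this.

\begin{assumption}\label{A2}
There exists $B>0$ such that $\sum_{j\le i/2}jb_{j,i-j}\le Bi^\alpha$ for all $i\ge2$.
\end{assumption}

\begin{theorem}\label{thm:lower}
Let Assumptions~\ref{A1} and \ref{A2} and \eqref{subcrit} hold. For $t>0$ and $R=(4Bt)^{1/(1-\alpha)}$,
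\begin{equation}\label{lower}
  \|u(t)-q\|_{[1]}\ge\tfrac14\tau(4R)-\|q\|_We^{-2\mu R}.
\end{equation}
Consequently, \eqref{cond-a} and \eqref{cond-b} are equivalent for every $\psi\in\KK$.
\end{theorem}

\begin{proof}
For $0\le s\le t$, let
\[
  R(s)=2R-\frac{Rs}t,\qquad\varphi_i(s)=\max\{i-R(s),0\},\qquad F(s)=\langle\varphi(s),u^M(s)\rangle.
\]
By convexity, $\Delta\varphi_{i,j}\ge0$, and so the coagulation terms in \eqref{weak} are non-negative. Furthermore, $\Delta\varphi_{j,i-j}\le j$, and this quantity vanishes if $i\le R(s)$. Since $R/t=4BR^\alpha$, Assumption~\ref{A2} gives, for almost all $s$,
\[
  F'(s)\ge B\sum_{i>R(s)}(4R^\alpha-i^\alpha)u^M_i(s).
\]
The terms with $i\le4R$ are non-negative. For $i>4R$, we have $i^\alpha\le iR^{\alpha-1}\le2R^{\alpha-1}\varphi_i(s)$. Hence $F'\ge-F/(2t)$, and so $F(t)\ge e^{-1/2}F(0)$. Letting $M\to\infty$, with the help of Corollary~\ref{cor:tight}, we find that
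\[
  \sum_{i>R}iu_i(t)\ge e^{-1/2}\sum_{i\ge4R}(i-2R)\uo_i\ge\tfrac14\tau(4R).
\]
As $\sum_{i>R}iq_i\le\|q\|_We^{-2\mu R}$, this proves \eqref{lower}.

Now suppose that \eqref{cond-b} holds. With $r=4R$, inequality \eqref{lower} gives
\[
  \tau(r)\le Ce^{-\psi(\eps'r^{1-\alpha})}+Ce^{-\mu r/2}
\]
for all sufficiently small $\eps'>0$. By concavity, $\psi(\eps'r^{1-\alpha})\le\psi(1)(1+\eps'r)$ for $r\ge1$. The second term is therefore at most a multiple of the first when $\eps'$ is small, and \eqref{cond-a} follows. The converse is Theorem~\ref{thm:rate}.
\end{proof}

We record the two cases of most interest.

\begin{corollary}\label{cor:final}
Let Assumption~\ref{A1} and \eqref{subcrit} hold.
\begin{enumerate}
\item If $\sum_i\exp(\eps i^{1-\alpha})\uo_i<\infty$ for some $\eps>0$, then $\|u(t)-q\|_{[1]}$ tends to zero exponentially fast.
\item Let $p>1$. If $\tau(r)=O(r^{1-p})$, then $\|u(t)-q\|_{[1]}=O\bigl(t^{-(p-1)/(1-\alpha)}\bigr)$.
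\item If $\|\uo\|_{[p]}<\infty$ and $1\le p'<p$, then $\|u(t)-q\|_{[p']}=O\bigl(t^{-(p-p')/(1-\alpha)}\bigr)$.
\end{enumerate}
Under Assumption~\ref{A2}, the converses of \textup{(i)} and \textup{(ii)} hold as well.
\end{corollary}

\begin{proof}
For (i), (ii) and their converses, apply Theorems~\ref{thm:rate} and \ref{thm:lower} with $\psi(x)=x$ and $\psi(x)=\frac{p-1}{1-\alpha}\log(1+x)$, respectively. Part (iii) follows from (ii), Theorem~\ref{thm:moments} and H\"older's inequality.
\end{proof}

\begin{example}
Assumption~\ref{A1}\,(ii) holds whenever $i^{-\alpha}a_{i,j}$ converges as $i\to\infty$ for each $j$. Thus parts (i) and (ii) of that assumption are satisfied by $a_{i,j}=i^\alpha+j^\alpha$, by the Becker--D\"oring coefficients $a_{i,1}=i^\alpha$, and by the Brownian and free-molecular kernels
\[
  a_{i,j}=(i^{1/3}+j^{1/3})(i^{-1/3}+j^{-1/3}),\qquad
  a_{i,j}=(i^{1/3}+j^{1/3})^2(i^{-1}+j^{-1})^{1/2},
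\]
for which $\alpha=1/3$ and $\alpha=2/3$ respectively. Let $b_{i,j}$ be determined by detailed balance from the surface-tension law
\[
  Q_i=z_s^{1-i}\exp\bigl(-c(i^\beta-1)\bigr),\qquad c>0,\quad0<\beta<1.
\]
For $j\le n$, we have $Q_jQ_n/Q_{j+n}\le z_se^c\exp\bigl(-c(2-2^\beta)j^\beta\bigr)$, and so Assumption~\ref{A2} holds. For the Brownian kernel, for instance, a solution with subcritical mass converges exponentially fast if and only if $\sum_i\exp(\eps i^{2/3})\uo_i<\infty$ for some $\eps>0$.
\end{example}

\begin{remark}
The time $t_0$ comes from a compactness argument, and so the prefactors in our upper bounds are not explicit. We have not treated the critical mass $\rho=\rho_s$, for which Lemma~\ref{lem:drift} is not available, the endpoint $\alpha=1$, or product kernels, which violate Assumption~\ref{A1}\,(i).
\end{remark}

\end{document}
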